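\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\renewcommand{\L}{\mathbf{L}}
\newcommand{\ra}{\rightarrow}
\newcommand{\op}{\mathrm{op}}
\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\RHom}{\opname{RHom}}
\newcommand{\End}{\opname{End}}
\newcommand{\Ext}{\opname{Ext}}
\newcommand{\Mod}{\opname{Mod}}
\newcommand{\per}{\opname{per}}
\newcommand{\thick}{\opname{thick}}
\newcommand{\Tria}{\opname{Tria}}
\newcommand{\add}{\opname{add}}
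\newcommand{\pd}{\opname{pd}}
\newcommand{\Lim}{\opname{lim}}
\newcommand{\colim}{\opname{colim}}
\newcommand{\ca}{{\mathcal A}}
\newcommand{\cb}{{\mathcal B}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\cw}{{\mathcal W}}

\begin{document}
\title{Generalized tilting theory without compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

A $B$-$A$-bimodule $T$ gives two ways of passing from complexes over $A$ to complexes over $B$, namely
\[
\RHom_A(T,?):\cd A\ra\cd B\qquad\text{and}\qquad T\otimes^\L_A?:\cd(A^\op)\ra\cd(B^\op).
\]
In the derived Morita theory of Happel, Rickard and Keller \cite{Ha,Ri,Ke}, one of these functors is an equivalence exactly when the other is. Later work turned to the case in which they are only fully faithful. There are two standard sources of examples. One is the homological epimorphisms $B\ra A$ of Geigle and Lenzing \cite{GL}, with $T=A$, which Pauksztello \cite{Pa} extended to dg algebras. The other is the good tilting modules of Bazzoni, Mantese and Tonolo \cite{BMT}, whose recollements were described by Yang \cite{Ya} and by Chen and Xi \cite{CX}. In both families the two functors are fully faithful together, and in both $T$ is compact on one side.

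Nicol\'as and Saor\'in studied arbitrary bimodules over dg categories. They gave a criterion for each of the two functors to be fully faithful \cite[Corollary 6.1, Theorem 6.3]{NS}, and connected the two in \cite[Theorem 6.4]{NS}, which contains the following statement.

\begin{thm}[Nicol\'as--Saor\'in]
Let $T$ be a dg $\cb$-$\ca$-bimodule such that the unit $B^\wedge\ra\RHom_\ca(T,T(?,B))$ is invertible for all $B\in\cb$. These conditions are equivalent:
\begin{itemize}
\item[i)] Every $A^\wedge$ lies in $\thick(T(?,B),\,B\in\cb)$.
\item[ii)] $T$ is homologically faithfully balanced and every $T(A,?)$ is compact.
\item[iii)] $\RHom_\ca(T,?)$ is fully faithful and preserves compact objects.
\item[iv)] $T\otimes^\L_\ca?$ is fully faithful and its right adjoint preserves coproducts.
\end{itemize}
\end{thm}

The case of ordinary algebras is developed in \cite{NS2}, and a related treatment of condition i) through proxy-small objects is given in \cite{BIS}. The last clause of iv) says that the modules $T(A,?)$ are compact, so the passage from the tensor functor to the Hom functor again depends on compactness. We show that, under mild restrictions, it needs neither compactness nor the hypothesis on the unit. Write $\|\cb\|$ for the least infinite cardinal bounding the number of morphisms in a skeleton of $\per\cb$. For an infinite ring this is its cardinality.

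\begin{mainthm}[Theorems \ref{main} and \ref{finite pd}]
Let $T$ be a dg $\cb$-$\ca$-bimodule. Assume one of the following:
\begin{itemize}
\item[a)] $\|\cb\|<\aleph_\omega$, with $\ca$ and $T$ arbitrary.
\item[b)] $\ca$ and $\cb$ are ordinary algebras of any size, and $T$ is an ordinary bimodule of finite projective dimension over $\cb$.
\end{itemize}
Then $T\otimes^\L_\ca?$ is fully faithful if and only if $\RHom_\ca(T,?)$ is fully faithful. In that case every $A^\wedge$ lies in $\thick(T(?,B),\,B\in\cb)$.
\end{mainthm}

The `if' part is formal and holds for all $T$, so the content is in the converse. It follows that, in cases a) and b), the clause on the right adjoint can be deleted from iv): full faithfulness of the tensor functor alone forces compactness and produces a recollement (Corollaries \ref{no coproducts} and \ref{good}). In particular, in these cases a tilting module is good if and only if its derived tensor functor is fully faithful.

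One would like to remove the restrictions altogether, and to reduce every example to the two standard families. Theorem \ref{examples} shows, in ZFC and with ordinary algebras and bimodules, that neither is possible:
\begin{itemize}
\item[1)] The bound in a) is optimal. The Main Theorem fails for a finite field $A$ and an algebra $B$ of cardinality exactly $\aleph_\omega$.
\item[2)] The clause in iv) cannot be deleted in general, even if $T$ is homologically faithfully balanced.
\item[3)] Already for countable algebras, both functors can be fully faithful although $T$ does not come from a compact module along any homological epimorphism $B\ra C$.
\end{itemize}
We do not know whether an example as in 2) exists with $B$ of cardinality exactly $\aleph_\omega$.

The proof of a) uses an exact functor $\Theta$ on abelian groups which is built in finitely many steps from products of coproducts and which turns every dg $\cb$-module into a pure-injective one. For countable $\cb$ it is the classical $G\mapsto G^\omega/G^{(\omega)}$. The idea that vanishing on all coproducts forces a Mittag-Leffler condition is due to Emmanouil \cite{Em}, and was used in tilting theory by Bazzoni and Herbera \cite{BH}. Lambie-Hanson and Momblona Rodr\'iguez \cite{LM} have recently extended Emmanouil's theorem to cofinality $\aleph_n$. Our Lemmas \ref{vanishing} and \ref{nonvanishing} are variants of computations in \cite{Mi} and \cite[Theorem B]{LM}, and we prove them in the form we need. The proof of b) adapts to complexes the deconstruction method of \cite{EF,ST}, with Hodges' argument \cite{Ho} for Shelah's singular compactness theorem \cite{Sh}. Sections \ref{notation} to \ref{small} contain the tools, and the last two sections contain the results.

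\section{Notation and terminology}\label{notation}

We keep the conventions of \cite{NS}. All dg categories are small and linear over a commutative ring $k$, and no flatness over $k$ is assumed. A dg $\cb$-$\ca$-bimodule $T$ gives right $\ca$-modules $T(?,B)$ and left $\cb$-modules $T(A,?)$. The representable right and left modules are $A^\wedge$ and $A^\vee$, and $\per\ca$ is the category of compact objects of $\cd\ca$. The symbols $\thick$ and $\Tria$ denote thick and localizing closure. For dg modules $X$ and $Y$ over the same dg category, $\Hom^\bullet(X,Y)$ is the complex of morphisms and $[X,Y]$ is the group of morphisms in the derived category. A coproduct of $\mu$ copies of $Y$ is written $Y^{(\mu)}$.

\begin{definition}
We say that $X$ is \emph{$Y$-small} if $[X,\Sigma^qY]^{(\mu)}\ra[X,\Sigma^qY^{(\mu)}]$ is bijective for all $q\in\Z$ and all cardinals $\mu$.
\end{definition}

We have $\|\cb\|=\|\cb^\op\|$. Since $\per\cb$ is the thick closure of the representable modules, $\|\cb\|$ is at most an infinite cardinal $\kappa$ if and only if the $B^\wedge$ form at most $\kappa$ isomorphism classes in $\cd\cb$ and each group $H^q\cb(B,B')$ has at most $\kappa$ elements.

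Inverse systems are indexed by directed sets. An inverse system $(G_i)$ in an additive category is \emph{pro-zero} if for each $i$ there is $j\geq i$ such that $G_j\ra G_i$ is zero. In an abelian category, a morphism of inverse systems over the same directed set is a \emph{pro-isomorphism} if its kernel and cokernel are pro-zero. Objects are identified with constant systems.

A well-ordered chain is \emph{continuous} if its terms at limit ordinals are the unions of the earlier ones. A \emph{club} is a closed unbounded set of ordinals. We use the following elementary fact several times.

\begin{remark}\label{club}
Let $\nu$ be a regular uncountable cardinal and $(S_\alpha)_{\alpha<\nu}$ a continuous chain of sets of cardinality less than $\nu$. Suppose that a finite set $f(s)\subseteq\nu$ is given for each $s\in\bigcup S_\alpha$. Then, for all $\alpha$ in some club, $f(s)\subseteq\alpha$ for every $s\in S_\alpha$.
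\end{remark}

\section{Basics of derived limits}

\subsection{Generalities}
For an inverse system $G$ of abelian groups over $I$, the groups $\Lim^pG=\Ext^p(\Z,G)$ are the cohomology of the complex
\[
C^p(I,G)=\prod_{i_0\leq\dots\leq i_p}G_{i_0},
\]
whose differential we denote by $\delta$. We use these standard facts \cite{Go,Je,Mi,Ma}.
\begin{itemize}
\item[L1)] (Goblot) If $|I|\leq\aleph_n$, then $\Lim^p=0$ for $p\geq n+2$.
\item[L2)] The groups $\Lim^pG$ are unchanged by restriction to a cofinal subset. They all vanish if $G$ is pro-zero, and they vanish for $p>0$ if $G$ is constant.
\item[L3)] For a system over $I\times J$ there is a spectral sequence $\Lim^p_I\Lim^q_J\Rightarrow\Lim^{p+q}_{I\times J}$.
\end{itemize}

\begin{lemma}\label{double}
Let $(K^{p,q})_{p\geq0,\,q\in\Z}$ be a double complex. Suppose that, for each $q$, the complex $p\mapsto H^q(K^{p,\bullet})$ is exact in positive degrees, and let $E^q$ be its cohomology in degree $0$. Then projection to the column $p=0$ identifies the $q$th cohomology of the product totalization of $K$ with $E^q$.
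\end{lemma}
\begin{proof}
The usual staircase argument extends a representative of a class in $E^q$ to a total cocycle, one column at a time. In the same way it constructs a primitive of a total cocycle with zero class in $E^q$. Each step changes only two consecutive columns, and the steps move to the right. Hence both constructions converge in the product.
\end{proof}

\subsection{Systems indexed by finite subsets}
Let $J(S)$ be the directed set of finite subsets of a set $S$. Given a set $\Omega$ and a map $b\mapsto j(b)$ from $\Omega$ to $J(S)$, let $U_j$ be the free abelian group on $\{b\in\Omega: j\subseteq j(b)\}$. With the inclusions as transition maps, we call $U$ the \emph{free system} with basis $\Omega$. A morphism $U\ra W$ amounts to a choice of an element of $W_{j(b)}$ for each $b$. Thus free systems are projective, and every system is a quotient of a free one.

Let $S'\subseteq S$. A free system over $J(S)$ restricts to a free system over $J(S')$. A free system over $J(S')$ extends by zero to a free system over $J(S)$, and this extension is pro-zero if $S'\neq S$.

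\begin{lemma}\label{vanishing}
Let $U$ be a free system over $J(S)$ and $G$ an abelian group. If $|S|=\aleph_n$, then $\Lim^p(U\otimes_\Z G)=0$ for $p\leq n$. If $|S|=\aleph_\omega$, this holds for all $p$.
\end{lemma}
\begin{proof}
Put $W=U\otimes_\Z G$. Since $S$ is infinite and each $j(b)$ is finite, $\Lim W=\bigcap_jW_j=0$. So let $c$ be a cocycle of degree $p\geq1$.

Suppose that $S$ is the union of a continuous chain $(S_\alpha)$ such that, over each $J(S_\alpha)$, the group $\Lim^{p-1}W$ vanishes and $c$ is a coboundary. Then $c$ is a coboundary. Indeed, two primitives of $c$ over $J(S_\alpha)$ differ by a coboundary, and cochains can be extended by zero. Hence every primitive over $J(S_\alpha)$ extends to one over $J(S_{\alpha+1})$, and at limit stages we take unions.

We now use induction on $n$. Let $S=\omega_n$ and $1\leq p\leq n$, and consider the chain of ordinals $\omega_{n-1}\leq\alpha<\omega_n$. By the induction hypothesis and the last paragraph, it suffices to show that $c$ is a coboundary over $J(\alpha)$ for arbitrarily large $\alpha$. Let $W^\alpha$ be the direct summand of $W$ given by the $b$ with $j(b)\subseteq\alpha$. By Remark \ref{club}, there are arbitrarily large $\alpha$ such that $c|_{J(\alpha)}$ takes values in $W^\alpha$. The projection of $c$ to $W^\alpha$ is a coboundary, because $W^\alpha$ is pro-zero, and it agrees with $c$ over $J(\alpha)$.

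For $S=\omega_\omega$, apply the second paragraph to the chain $(\omega_n)_{n\geq p}$.
\end{proof}

A family $g=(g_b)_{b\in\Omega}$ in an abelian group $G$ defines a morphism $g_*:U\ra U\otimes_\Z G$ by $b\mapsto b\otimes g_b$.

\begin{lemma}\label{nonvanishing}
Let $|S|=\aleph_n$. There are a free system $U$ over $J(S)$, with a basis of cardinality $\aleph_n$, and a cocycle $c\in C^{n+1}(J(S),U)$ with this property: for every family $g$ of nonzero elements of any abelian group, $g_*c$ is not a coboundary.
\end{lemma}
\begin{proof}
Let $S=\omega_n$. For $n=0$ take $\Omega=\omega$ and $j(r)=\{0,\dots,r-1\}$. Over the cofinal sequence formed by these sets, $U\otimes G$ is the tower $(\bigoplus_{r\geq m}G)_m$, whose $\Lim^1$ is $G^\omega/G^{(\omega)}$. Let $c$ represent $(1,1,\dots)\in\Z^\omega/\Z^{(\omega)}$. Then $g_*c$ represents $(g_r)_r$, which is nonzero.

Let $n\geq1$, and let $\alpha,\beta$ range over $[\omega_{n-1},\omega_n)$. By induction we have a free system $U^\alpha$ and an $n$-cocycle $e_\alpha$ over $J(\alpha)$ with the stated property. Extend $U^\alpha$ by zero and put $U=\bigoplus_\alpha U^\alpha$. We construct compatible $(n+1)$-cocycles $c_\alpha$ over $J(\alpha)$ with values in $\bigoplus_{\beta<\alpha}U^\beta$, starting with zero and taking unions at limits. Given $c_\alpha$, write $c_\alpha=\delta a_\alpha$ by L1), with $a_\alpha$ taking values in the same system. Set
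\[
c_{\alpha+1}=\delta(\tilde a_\alpha+\tilde e_\alpha),
\]
where the tilde means extension by zero to $J(\alpha+1)$. Let $c$ be the union of the $c_\alpha$.

Suppose that $g_*c=\delta a$. By Remark \ref{club}, there is $\alpha$ such that the component $a^\alpha$ of $a$ in $U^\alpha\otimes G$ vanishes over $J(\alpha)$. Then $g_*\tilde e_\alpha-a^\alpha$ is an $n$-cocycle over $J(\alpha+1)$ which restricts to $g_*e_\alpha$. It is a coboundary, since $U^\alpha\otimes G$ is pro-zero over $J(\alpha+1)$. This contradicts the choice of $e_\alpha$.
\end{proof}

\begin{proposition}\label{theta}
For each $n\geq0$ there is an exact functor $\Theta:\Mod\Z\ra\Mod\Z$ with the following properties.
\begin{itemize}
\item[1)] There is an exact sequence of functors $0\ra D^0\ra\dots\ra D^{n+1}\ra\Theta\ra0$ in which each $D^p$ is a product of functors of the form $G\mapsto G^{(\mu)}$.
\item[2)] An element of $\Theta(G^{(\mu)})$ has nonzero image under at most $\aleph_n$ of the projections to $\Theta G$.
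\item[3)] If $(G_i)_{i\in I}$ is an inverse system with $|I|\leq\aleph_n$, then $\Lim^p\Theta G_i=0$ for $p>0$.
\item[4)] If, in addition, $\Lim\Theta G_i=0$, then $(G_i)$ is pro-zero.
\end{itemize}
\end{proposition}
\begin{proof}
Put $J=J(\omega_n)$, take $U$ and $c$ from Lemma \ref{nonvanishing}, and define
\[
\Theta G=\Lim_J^{n+1}(U\otimes_\Z G).
\]
The other derived limits of $U\otimes G$ vanish by L1) and Lemma \ref{vanishing}, so $\Theta$ is exact.

1) By L1) and Eilenberg's swindle, the constant system $\Z$ has a resolution $F_\bullet$ of length $n+1$ by free systems. Take $D^pG=\Hom(F_p,U\otimes G)$.

2) A cochain over $J$ has $\aleph_n$ entries, and each entry involves finitely many copies of $G$.

3) By L3), $\Lim^p_I\Theta G_i\cong\Lim^{p+n+1}_{I\times J}(U_j\otimes G_i)$. Apply L1).

4) Suppose that there is $i_0$ such that $G_i\ra G_{i_0}$ is nonzero for all $i\geq i_0$. Choose a surjection $t:\omega_n\ra I$. By recursion on $|j|$, define an order-preserving map $\varphi:J\ra I$ with $\varphi(j)\geq i_0$ and $\varphi(j)\geq t(\alpha)$ for $\alpha\in j$. Its graph is cofinal in $I\times J$, so
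\[
\Lim\Theta G_i\cong\Lim^{n+1}_J(U_j\otimes G_{\varphi(j)}).
\]
For each basis element $b$ choose $x_b\in G_{\varphi(j(b))}$ with nonzero image $g_b\in G_{i_0}$. The morphism $g_*:U\ra U\otimes G_{i_0}$ factors through $(U_j\otimes G_{\varphi(j)})_j$ by $b\mapsto b\otimes x_b$. It is nonzero on $\Lim^{n+1}$ by Lemma \ref{nonvanishing}. Hence $\Lim\Theta G_i\neq0$.
\end{proof}

\section{Smallness in the derived category of a dg category}\label{small}

In this section modules are left dg modules over a dg category $\cb$. We fix $n$ and the corresponding functor $\Theta$.

\subsection{Semi-free modules}
A module $P$ is \emph{semi-free} if it has a well-ordered homogeneous basis in which the differential of each element involves only earlier elements. Such modules are homotopically projective, and every module has a semi-free resolution \cite{Ke}. A subset $S$ of the basis is \emph{closed} if it spans a dg submodule $P_S$. We write $I$ for the directed set of finite closed subsets. The $P_i$, $i\in I$, are compact and their union is $P$. If the basis has at most $\aleph_n$ elements, then so does $I$.

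\begin{lemma}\label{limit}
If $\Lim^p[P_i,\Sigma^qY]=0$ for all $p>0$ and all $q$, then the restriction map $[P,\Sigma^qY]\ra\Lim[P_i,\Sigma^qY]$ is bijective for all $q$.
\end{lemma}
\begin{proof}
The bar complex $\dots\ra\bigoplus_{i_0\leq i_1}P_{i_0}\ra\bigoplus_{i_0}P_{i_0}$ resolves $P$, since directed colimits are exact. Its coproduct totalization is therefore a semi-free resolution of $P$. Applying $\Hom^\bullet(?,Y)$ gives the product totalization of $C^\bullet(I,\Hom^\bullet(P_i,Y))$. Now use Lemma \ref{double}.
\end{proof}

An additive functor $D:\Mod\Z\ra\Mod\Z$ can be applied to each homogeneous component of a dg module $Y$, and the result is a dg module $DY$. There is a chain map
\[
\theta_D:D\Hom^\bullet(P,Y)\ra\Hom^\bullet(P,DY),\qquad \theta_D(\xi)(x)=D(\mathrm{ev}_x)(\xi),
\]
where $\mathrm{ev}_x$ is evaluation at the homogeneous element $x$. It is natural in $P$, $Y$ and $D$. Since $\Theta$ is exact, we obtain natural maps $\Theta[P,\Sigma^qY]\ra[P,\Sigma^q\Theta Y]$.

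\begin{lemma}\label{commute}
If $P$ is $Y$-small, then $\Theta[P,\Sigma^qY]\ra[P,\Sigma^q\Theta Y]$ is bijective for all $q$. In particular, this holds for all $Y$ if $P$ is compact.
\end{lemma}
\begin{proof}
By hypothesis, $\theta_D$ is a quasi-isomorphism when $DG=G^{(\mu)}$. It is then a quasi-isomorphism for products of such functors. Since $\Hom^\bullet(P,?)$ is exact, the five lemma and Proposition \ref{theta} 1) give the result for $\Theta$.
\end{proof}

\begin{proposition}\label{proiso}
Let $P$ be semi-free with at most $\aleph_n$ basis elements. If $P$ is $Y$-small, then $[P,\Sigma^qY]\ra([P_i,\Sigma^qY])_{i\in I}$ is a pro-isomorphism for each $q$.
\end{proposition}
\begin{proof}
We have $[P_i,\Sigma^q\Theta Y]=\Theta[P_i,\Sigma^qY]$. By Proposition \ref{theta} 3), Lemma \ref{limit} applies to $\Theta Y$. Together with Lemma \ref{commute} it gives
\[
\Theta[P,\Sigma^qY]\cong[P,\Sigma^q\Theta Y]\cong\Lim\Theta[P_i,\Sigma^qY].
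\]
So the functor $\Lim\Theta$ inverts the morphism in the statement. This functor is exact on systems over $I$, and hence it kills the kernel and the cokernel. They are pro-zero by Proposition \ref{theta} 4).
\end{proof}

\subsection{Purity}
Let $\cc$ be a skeleton of $\per(\cb^\op)$. A $\cc$-module is an additive functor $F:\cc^\op\ra\Mod\Z$, and its cardinality is that of the disjoint union of its values. Put $hX=[?,X]|_\cc$. If $P$ is a semi-free resolution of $X$, then $hX=\colim hP_i$ is a directed colimit of representable functors, and so it is flat. A morphism $f$ is \emph{phantom} if $hf=0$. We recall the following facts on modules over a ring with several objects (see \cite{Je,JL,GT}).
\begin{itemize}
\item[F1)] If $F=\colim hc_i$ is a directed colimit with $c_i\in\cc$, then $\Ext^p(F,H)=\Lim^pH(c_i)$.
\item[F2)] (Auslander, Eklof) The vanishing of $\Ext^p(?,H)$ passes from the factors of a continuous chain starting at $0$ to its union.
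\item[F3)] Suppose that $\|\cb\|\leq\aleph_n$. Every flat module is the union of a continuous chain of pure submodules, starting at $0$, whose factors are nonzero, flat and of cardinality at most $\aleph_n$. Each such factor is a colimit of representable functors over a directed set of cardinality at most $\aleph_n$.
\end{itemize}

\begin{lemma}\label{flat}
Suppose that $\|\cb\|\leq\aleph_n$, and let $F$ be a flat $\cc$-module. Then $\pd F\leq n+1$, and $\Ext^p(F,\Theta H)=0$ for all $p>0$ and all $\cc$-modules $H$.
\end{lemma}
\begin{proof}
Facts F1)--F3) reduce the two assertions to L1) and to Proposition \ref{theta} 3), respectively.
\end{proof}

The next lemma is well known; compare \cite{Ch}.

\begin{lemma}\label{phantom}
If $\pd hX\leq d$, then any composite of $d+1$ phantom morphisms starting at $X$ is zero.
\end{lemma}
\begin{proof}
Choose a triangle $E\ra X\ra X'\ra\Sigma E$, where $E$ is a coproduct of compact objects and $hE\ra hX$ is onto. Phantom morphisms vanish on $E$. If $d=0$, then $X$ is a summand of $E$ and we are done. Otherwise $\pd hX'\leq d-1$, and the first morphism factors through $X'$. Since phantom morphisms form an ideal, induction applies.
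\end{proof}

Proposition \ref{proiso} needs a bound on the size of $P$. The following result provides one.

\begin{proposition}\label{size}
If $\|\cb\|\leq\aleph_n$ and $X$ is $X$-small, then $hX$ has cardinality at most $\aleph_n$. Consequently $X$ has a semi-free resolution with at most $\aleph_n$ basis elements.
\end{proposition}
\begin{proof}
Let $(F_\alpha)_{\alpha\leq\sigma}$ be a chain as in F3), with $F_\sigma=hX$. We must show that $|\sigma|\leq\aleph_n$.

\emph{Step 1: each factor $F=F_{\alpha+1}/F_\alpha$ has a nonzero morphism to $\Theta hX$.} Write $F=\colim hc_i$ as in F3). If $\Hom(F,\Theta hX)=\Lim\Theta[c_i,X]$ is zero, then $([c_i,X])$ is pro-zero by Proposition \ref{theta} 4). So for each $i$ there is $j\geq i$ such that $hX$ kills the morphism $c_i\ra c_j$. Its subquotient $F$ kills this morphism too. The canonical map $hc_i\ra F$ factors through $hc_j$, and so it is zero by Yoneda's lemma. Then $F=0$, a contradiction.

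\emph{Step 2: a morphism with no zero component.} Put $Y=X^{(\sigma)}$, and let $\pi_\alpha:\Theta hY\ra\Theta hX$ be induced by the $\alpha$th projection. We construct compatible morphisms $f_\alpha:F_\alpha\ra\Theta hY$ with $\pi_\alpha f_{\alpha+1}\neq0$, taking unions at limits. By Lemma \ref{flat}, $f_\alpha$ extends to a morphism $f'$ on $F_{\alpha+1}$. If $\pi_\alpha f'\neq0$, we keep it. Otherwise we add to it the composite
\[
F_{\alpha+1}\ra F_{\alpha+1}/F_\alpha\ra\Theta hX\ra\Theta hY
\]
given by Step 1 and the $\alpha$th injection. We obtain $f:hX\ra\Theta hY$ with $\pi_\alpha f\neq0$ for all $\alpha<\sigma$.

\emph{Step 3: counting components.} By Lemma \ref{commute}, $\Theta hY=h\Theta Y$. By F1) and Lemma \ref{flat}, Lemma \ref{limit} applies to $\Theta Y$ and a semi-free resolution of $X$. Since $X$ is $Y$-small, we get isomorphisms
\[
\Theta([X,X]^{(\sigma)})\cong\Theta[X,Y]\cong[X,\Theta Y]\cong\Hom(hX,\Theta hY),
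\]
compatible with the projections $Y\ra X$. Proposition \ref{theta} 2), applied to $f$, gives $|\sigma|\leq\aleph_n$.

For the last assertion, construct a semi-free resolution in the usual countably many stages, adding generators to hit or kill cohomology classes. It is enough to do so at one object $B$ for each isomorphism class of modules $B^\vee$. Each stage then needs at most $\aleph_n$ generators.
\end{proof}

\section{Results for dg categories}

\begin{notation}\label{cones}
Let $T$ be a dg $\cb$-$\ca$-bimodule. For each $A\in\ca$ choose a semi-free resolution $P\ra T(A,?)$. For $i\in I$ define a right dg $\ca$-module $M_i$ by
\[
M_i(A')=\Hom^\bullet(P_i,T(A',?)).
\]
It represents $\RHom_{\cb^\op}(P_i,T)$ and lies in $\thick(T(?,B),\,B\in\cb)$. The map $P_i\ra T(A,?)$ is a cocycle in $M_i(A)$, and so gives a morphism $u_i:A^\wedge\ra M_i$. Let $Z_i$ be its cone. The $M_i$ and the $Z_i$ form inverse systems of dg modules. We omit their dependence on $A$ from the notation.
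\end{notation}

\begin{proposition}\label{criterion}
For any $T$ and any choice of resolutions, these conditions are equivalent:
\begin{itemize}
\item[1)] $\RHom_\ca(T,?):\cd\ca\ra\cd\cb$ is fully faithful.
\item[2)] For each $A\in\ca$, the system $(Z_i)$ is pro-zero in $\cd\ca$.
\end{itemize}
They imply that $T\otimes^\L_\ca?$ is fully faithful and that $A^\wedge\in\thick(T(?,B),\,B\in\cb)$ for all $A\in\ca$.
\end{proposition}
\begin{proof}
Let $K$ be a homotopically injective right $\ca$-module. The counit at $K$, evaluated at $A$, is represented by
\[
\Hom^\bullet(T,K)\otimes_\cb P\ra K(A)=\Hom^\bullet(A^\wedge,K).
\]
As $P_i$ has a finite basis, evaluation gives $\Hom^\bullet(T,K)\otimes_\cb P_i\cong\Hom^\bullet(M_i,K)$. The counit thus becomes the directed colimit of the maps $\Hom^\bullet(u_i,K)$. It is a quasi-isomorphism if and only if $\colim[Z_i,\Sigma^qK]=0$ for all $q$. This holds for all $K$ if $(Z_i)$ is pro-zero. For the converse, take $K\cong Z_i$ and consider the class of the identity.

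Assume 2), and let $N$ be a semi-free left $\ca$-module. We have $M_i\otimes_\ca N\cong\Hom^\bullet(P_i,T\otimes_\ca N)$, and $u_i\otimes N$ is the unit at $N$, evaluated at $A$ and followed by restriction to $P_i$. The cohomology of $(Z_i\otimes_\ca N)$ is pro-zero, so
\[
H^qN(A)\ra([P_i,\Sigma^qT\otimes_\ca N])_i
\]
is a pro-isomorphism for all $q$. By L2) and Lemma \ref{limit}, the unit is an isomorphism. Hence $T\otimes^\L_\ca?$ is fully faithful.

Finally, if $Z_j\ra Z_i$ is zero, then so is the connecting morphism $Z_j\ra\Sigma A^\wedge$, which factors through it. Therefore $A^\wedge$ is a direct summand of $M_j$.
\end{proof}

\begin{theorem}\label{main}
Let $\ca$ and $\cb$ be dg categories with $\|\cb\|<\aleph_\omega$, and let $T$ be a dg $\cb$-$\ca$-bimodule. These conditions are equivalent:
\begin{itemize}
\item[1)] $T\otimes^\L_\ca?:\cd(\ca^\op)\ra\cd(\cb^\op)$ is fully faithful.
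\item[2)] $\RHom_\ca(T,?):\cd\ca\ra\cd\cb$ is fully faithful.
\item[3)] $?\otimes^\L_\cb T$ identifies $\cd\ca$ with the Verdier quotient of $\cd\cb$ by its kernel.
\end{itemize}
When they hold, every $A^\wedge$ lies in $\thick(T(?,B),\,B\in\cb)$, every group $H^qT(A,B)$ has at most $\|\cb\|$ elements, and $\|\ca\|\leq\|\cb\|$.
\end{theorem}
\begin{proof}
The equivalence $2)\Leftrightarrow3)$ is part of \cite[Corollary 6.1]{NS}. Proposition \ref{criterion} shows that 2) implies both 1) and the assertion about $A^\wedge$. Assume 1), and put $\|\cb\|=\aleph_n$.

\emph{Step 1: the size of $T$.} The functor in 1) is fully faithful, preserves coproducts and takes the compact object $A^\vee$ to $T(A,?)$. Hence $T(A,?)$ is $Y$-small for every $Y$ in its image. In particular, Proposition \ref{size} applies to $T(A,?)$. It bounds the groups $H^qT(A,B)$, and it allows us to take each resolution $P$ in Notation \ref{cones} with at most $\aleph_n$ basis elements.

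\emph{Step 2: the transition maps of $(Z_i)$ are eventually phantom.} From now on $\cc$ is a skeleton of $\per\ca$, and $h$ is the corresponding functor on $\cd\ca$. Let $N$ be a semi-free resolution of the left $\ca$-module $\bigoplus_{c\in\cc}\RHom_\ca(c,\ca)$. Then
\[
H^0(M\otimes_\ca N)\cong\bigoplus_{c\in\cc}[c,M]
\]
naturally in the right $\ca$-module $M$. Put $Y=T\otimes_\ca N$. We have $[P_i,Y]=H^0(M_i\otimes_\ca N)$, and 1) gives $[P,Y]=H^0(A^\wedge\otimes_\ca N)$. Proposition \ref{proiso} therefore says that
\[
hA^\wedge\ra(hM_i)_i
\]
is a pro-isomorphism of $\cc$-modules. The same holds after shifting, since $\per\ca$ is stable under shifts. The exact sequences
\[
hA^\wedge\ra hM_i\ra hZ_i\ra h\Sigma A^\wedge\ra h\Sigma M_i
\]
now show that $(hZ_i)$ is pro-zero.

\emph{Step 3: the size of $\ca$.} By Step 2 there are $i\leq j$ such that $hA^\wedge\ra hM_i$ is a monomorphism with the same image as $hM_j\ra hM_i$. The morphism $M_j\ra M_i$ is obtained by applying $\RHom_{\cb^\op}(?,T)$ to a morphism of $\per(\cb^\op)$. Up to isomorphism there are at most $\aleph_n$ such morphisms. So there are at most $\aleph_n$ isomorphism classes of functors $hA^\wedge$ and, by Yoneda's lemma, of objects $A^\wedge$. Moreover, $H^q\ca(A',A)$ embeds in $H^qM_i(A')=[P_i,\Sigma^qT(A',?)]$, which has at most $\aleph_n$ elements by Step 1. Thus $\|\ca\|\leq\aleph_n$.

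\emph{Step 4: conclusion.} By Step 3 and Lemma \ref{flat}, applied to $\ca^\op$, we have $\pd hZ_i\leq n+1$ for all $i$. Given $i$, Step 2 provides $j\geq i$ such that $Z_j\ra Z_i$ is a composite of $n+2$ phantom morphisms. It is zero by Lemma \ref{phantom}. Proposition \ref{criterion} now gives 2).
\end{proof}

\begin{remark}
Let $k$ be a field, let $A$ and $B$ be ordinary algebras, and suppose that $B$ and $T$ have dimension at most $\aleph_n$. Then 1)--3) are equivalent whatever the cardinality of $k$. Indeed, $P$ can be chosen with at most $\aleph_n$ basis elements, so Step 2 applies. It embeds $A$ in some $H^0M_i$. Hence $A$ and the $Z_i$ have dimension at most $\aleph_n$, and each $Z_i$ has a semi-free resolution with at most $\aleph_n$ basis elements. By F1) and L1), $\pd hZ_i\leq n+1$, and we conclude as in Step 4.
\end{remark}

\begin{corollary}\label{no coproducts}
Suppose that $\|\cb\|<\aleph_\omega$. Conditions 1)--6) of \cite[Theorem 6.4]{NS} are equivalent to the following one: the unit $B^\wedge\ra\RHom_\ca(T,T(?,B))$ is invertible for all $B\in\cb$, and $T\otimes^\L_\ca?$ is fully faithful. When it holds, each $T(A,?)$ is compact, and $?\otimes^\L_\cb T$ is the functor $j^*$ in a recollement of $\cd\cb$ by $\cd\ca$ and the derived category of a dg category.
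\end{corollary}
\begin{proof}
The new condition is a weakening of condition 5) of \cite[Theorem 6.4]{NS}, which is iv) in the Introduction. By Theorem \ref{main} it implies condition 4), which is i). The recollement is then given by \cite[Corollary 6.7]{NS}.
\end{proof}

\begin{corollary}
Suppose that $\|\ca\|<\aleph_\omega$ or $\|\cb\|<\aleph_\omega$. If both $T\otimes^\L_\ca?$ and $?\otimes^\L_\cb T$ are fully faithful, then both are equivalences.
\end{corollary}
\begin{proof}
By symmetry we may assume that $\|\cb\|<\aleph_\omega$. By Theorem \ref{main}, the fully faithful functor $?\otimes^\L_\cb T$ has a fully faithful right adjoint, so it is an equivalence. The theorem also gives $\|\ca\|<\aleph_\omega$, so the same argument applies on the other side.
\end{proof}

\section{Results for ordinary algebras}

\subsection{Filtrations of bounded complexes}
Let $B$ be an ordinary algebra, $Y$ a left $B$-module and $P$ a bounded complex of free left $B$-modules with homogeneous basis $\Lambda$. For closed subsets $S\subseteq S'$, write $S\leq_pS'$ if
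\[
H^q\Hom^\bullet(P_{S'}/P_S,Y^{(\mu)})=0\quad\text{for all }q\geq p\text{ and all }\mu.
\]
A \emph{$p$-filtration} from $S$ to $S'$ is a continuous chain $(S_\alpha)$ of closed sets from $S$ to $S'$ such that $S_\alpha\leq_pS_{\alpha+1}$ and the \emph{blocks} $S_{\alpha+1}\setminus S_\alpha$ are countable. If one exists, then $S\leq_pS'$, because a primitive of a cocycle can be constructed one block at a time. When $S=\emptyset$ we speak of a $p$-filtration of $S'$.

A set is \emph{admissible} for a $p$-filtration of $S'$ if it is closed and is a union of blocks. Unions and intersections of admissible sets are admissible. A subset $V\subseteq S'$ lies in a smallest admissible set, of cardinality at most $|V|+\aleph_0$. If $V\subseteq V'$ are admissible, the sets $V\cup(V'\cap S_\alpha)$ form a $p$-filtration from $V$ to $V'$, since each nonzero factor is isomorphic to some $P_{S_{\alpha+1}}/P_{S_\alpha}$.

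\begin{lemma}\label{filtration}
If $\emptyset\leq_p\Lambda$, then $\Lambda$ has a $p$-filtration.
\end{lemma}
\begin{proof}
We treat together all complexes concentrated in a fixed finite range of degrees. We use descending induction on $p$ and, for fixed $p$, induction on $\kappa=|\Lambda|$. The assertion is clear if $p$ is large or $\kappa$ is countable. So let $\kappa$ be uncountable, and fix a $(p+1)$-filtration of $\Lambda$. Admissibility refers to this filtration unless another is named. If $S\subseteq S'\subseteq S''$ are admissible and $S\leq_pS''$, the long exact sequence gives $S\leq_pS'$. In particular, $\emptyset\leq_pS$ for all admissible $S$.

\emph{Step 1: let $\nu$ be regular and uncountable, and let $(S_\alpha)_{\alpha<\nu}$ be a continuous chain of admissible sets of cardinality less than $\nu$. Then $S_\alpha\leq_pS_{\alpha+1}$ for all $\alpha$ in a club.} For each $\alpha$ choose a coproduct $Y_\alpha$ of copies of $Y$ and a $p$-cocycle $e_\alpha\in\Hom^\bullet(P_{S_{\alpha+1}}/P_{S_\alpha},Y_\alpha)$, taking $e_\alpha$ not to be a coboundary whenever this is possible. We construct compatible $p$-cocycles $c_\alpha$ on $P_{S_\alpha}$ with values in $\bigoplus_{\beta<\alpha}Y_\beta$, taking unions at limits. Since $S_\alpha\leq_{p+1}S_{\alpha+1}$, we can extend $c_\alpha$ to a cocycle on $P_{S_{\alpha+1}}$ with the same target. We add $e_\alpha$ to obtain $c_{\alpha+1}$.

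The set $\bigcup S_\alpha$ is admissible, so the union of the $c_\alpha$ is the coboundary of a cochain $a$ with values in $\bigoplus_{\beta<\nu}Y_\beta$. By Remark \ref{club}, for $\alpha$ in a club the $Y_\alpha$-component of $a$ vanishes on $P_{S_\alpha}$. It then induces a primitive of $e_\alpha$. By the choice of $e_\alpha$, this means that $S_\alpha\leq_pS_{\alpha+1}$.

\emph{Step 2: regular $\kappa$.} Call an admissible set $S$ \emph{$\nu$-stable} if $|S|<\nu$ and $S\leq_pS'$ for all admissible $S'\supseteq S$ with $|S'|<\nu$. A set $S'$ witnessing the failure of this condition remains a witness when it is enlarged. Build a chain as in Step 1, choosing $S_{\alpha+1}$ to be a witness whenever $S_\alpha$ is not $\nu$-stable. Then $S_\alpha$ is $\nu$-stable for all $\alpha$ in a club. It follows that each subset of $\Lambda$ of cardinality less than $\nu$ lies in a $\nu$-stable set.

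If $\kappa$ is regular, take $\nu=\kappa$ and make the chain exhaust $\Lambda$. Then $\Lambda$ is the union of a continuous chain of $\kappa$-stable sets. The induction hypothesis applies to its first term and to its factors, and we concatenate the resulting $p$-filtrations.

\emph{Step 3: singular $\kappa$.} Let $\gamma$ be the cofinality of $\kappa$, and let $(\kappa_\alpha)_{\alpha<\gamma}$ be a continuous increasing sequence of cardinals with supremum $\kappa$ and $\gamma<\kappa_0$. By recursion on $r<\omega$ we choose, for all $\alpha<\gamma$, a nonempty $\kappa_\alpha^+$-stable set $S^r_\alpha$, a surjection $x^r_\alpha:\kappa_\alpha\ra S^r_\alpha$ and a $p$-filtration of $S^r_\alpha$. We require that the $S^0_\alpha$ cover $\Lambda$, and that $S^{r+1}_\alpha$ contain $S^r_\alpha$ together with:
\begin{itemize}
\item[a)] all elements $x^r_\beta(\xi)$ with $\beta<\gamma$ and $\xi<\min(\kappa_\alpha,\kappa_\beta)$;
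\item[b)] the smallest set which contains $S^r_\alpha\cap S^r_{\alpha+1}$ and is admissible for the chosen $p$-filtration of $S^r_{\alpha+1}$.
\end{itemize}
These requirements involve at most $\kappa_\alpha$ elements, so Step 2 allows us to meet them. We have $\emptyset\leq_pS^r_\alpha\leq_pS^{r+1}_\alpha$. By the induction hypothesis the filtrations therefore exist, and that of $S^{r+1}_\alpha$ can be chosen to prolong that of $S^r_\alpha$. Together they form a $p$-filtration of $S_\alpha=\bigcup_rS^r_\alpha$.

By a), $S_\alpha$ consists exactly of the $x^r_\beta(\xi)$ with $r<\omega$, $\beta<\gamma$ and $\xi<\min(\kappa_\alpha,\kappa_\beta)$. Hence $(S_\alpha)$ is a continuous chain with union $\Lambda$. By b), $S_\alpha$ is admissible for the $p$-filtration of $S_{\alpha+1}$, so there is a $p$-filtration from $S_\alpha$ to $S_{\alpha+1}$. Concatenation finishes the proof.
\end{proof}

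\subsection{The case of finite projective dimension}
The next theorem is case b) of the Main Theorem. With the sides interchanged, it also removes the extra hypothesis from the converse in \cite[Corollary 7.8]{NS} when the projective dimension is finite.

\begin{theorem}\label{finite pd}
Let $A$ and $B$ be ordinary algebras, and let $T$ be a $B$-$A$-bimodule of finite projective dimension as a left $B$-module. These conditions are equivalent:
\begin{itemize}
\item[1)] $T\otimes^\L_A?$ is fully faithful.
\item[2)] $\RHom_A(T,?)$ is fully faithful.
\item[3)] For all cardinals $\mu$, the canonical map $A^{(\mu)}\ra\Hom_{B^\op}(T,T^{(\mu)})$ is bijective and $\Ext^q_{B^\op}(T,T^{(\mu)})=0$ for $q>0$.
\end{itemize}
They imply that $A\in\thick_{\cd A}(T)$.
\end{theorem}
\begin{proof}
By Proposition \ref{criterion}, 2) implies 1) and the last assertion. Condition 3) says that the unit is invertible at free modules, so it follows from 1).

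$3)\Rightarrow2)$ In Notation \ref{cones}, take for $P$ a free resolution of finite length $d$. By Lemma \ref{filtration}, with $Y=T$, its basis has a $1$-filtration. Let $S$ be a countable admissible set. Since $\emptyset\leq_1S\leq_1\Lambda$, we have $[P_S,\Sigma^qT^{(\mu)}]=0$ for $q\neq0$, and the restriction map
\[
A^{(\mu)}=[P,T^{(\mu)}]\ra[P_S,T^{(\mu)}]
\]
is onto. Hence $P_S$ is $T$-small. By Proposition \ref{proiso}, with $n=0$, the morphism
\[
[P_S,\Sigma^qT]\ra(H^qM_i)_{i\subseteq S}\tag{$*$}
\]
is a pro-isomorphism for all $q$. Every $i\in I$ lies in such a set $S$. It follows that $(H^qM_i)_{i\in I}$ is pro-zero for $q\neq0$, and that $A\ra(H^0M_i)_{i\in I}$ has pro-zero cokernel.

We claim that $A\ra H^0M_i$ is injective for some $i$. If not, choose a nonzero element $a_i$ in each kernel. In countably many steps we can construct a countable admissible $S$ such that $a_i$ has nonzero image in $[P_S,T]$ for all finite closed $i\subseteq S$. Then no map $[P_S,T]\ra H^0M_i$ with $i\subseteq S$ is injective, which contradicts $(*)$.

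Thus each system $(H^qZ_i)$ is pro-zero. All the $Z_i$ lie in degrees $[-1,d]$. If a morphism $Z\ra Z'$ in $\cd A$ is zero on cohomology, then $\tau_{\leq m}Z\ra\tau_{\leq m}Z'$ factors through $\tau_{\leq m-1}Z'$ for each $m$. So a composite of $d+2$ such morphisms between the $Z_i$ is zero. Therefore $(Z_i)$ is pro-zero in $\cd A$, and Proposition \ref{criterion} gives 2).
\end{proof}

\begin{corollary}\label{good}
Let $T$ be a right $A$-module with $\Ext^q_A(T,T)=0$ for $q>0$, and put $B=\End_A(T)$. Assume that $|B|<\aleph_\omega$, or that $T$ has finite projective dimension over $B$. Then $T\otimes^\L_A?$ is fully faithful if and only if there is an exact sequence
\[
0\ra A\ra T^0\ra\dots\ra T^m\ra0
\]
with all $T^r\in\add(T)$. In particular, a tilting module satisfying this assumption is good if and only if $T\otimes^\L_A?$ is fully faithful.
\end{corollary}
\begin{proof}
By \cite[Proposition 7.5]{NS}, the sequence exists if and only if $A\in\thick_{\cd A}(T)$. This condition is necessary by Theorems \ref{main} and \ref{finite pd}, and sufficient by \cite[Theorem 6.4]{NS}.
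\end{proof}

\subsection{Study of some counterexamples}
Let $k$ be a finite field. For a set $S$ consider the commutative von Neumann regular algebra
\[
R_S=k[e_s:s\in S]/(e_s^2-e_s:s\in S).
\]
We make $k$ an $R_S$-module by letting each $e_s$ act as $1$. For $j\in J(S)$ put $e_j=\prod_{s\in j}e_s$. Then $k$ is the directed colimit of the projective modules $R_Se_j$, and so
\[
\Ext^p_{R_S}(k,M)=\Lim^p_{J(S)}e_jM.\tag{$\dagger$}
\]
Given a free system $U$ over $J(S)$ with basis $\Omega$, let $M_U$ be the vector space with basis $\Omega$ in which $e_sb=b$ if $s\in j(b)$, and $e_sb=0$ otherwise. Then $e_jM_U=U_j\otimes k$.

\begin{theorem}\label{examples}
For each of the following assertions there are ordinary algebras $A$, $B$ and a $B$-$A$-bimodule $T$ such that $T\otimes^\L_A?$ is fully faithful and the assertion holds.
\begin{itemize}
\item[1)] $A$ is a finite field, $|B|=|T|=\aleph_\omega$, and $\RHom_A(T,?)$ is not fully faithful.
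\item[2)] $T$ is homologically faithfully balanced, $T$ is not compact in $\cd(B^\op)$, and $\RHom_A(T,?)$ is not fully faithful.
\item[3)] $A$, $B$ and $T$ are countable and $\RHom_A(T,?)$ is fully faithful, but $T$ is not a compact object of any full triangulated subcategory of $\cd(B^\op)$ closed under products and coproducts. In particular, $T$ is not the restriction of a compact module along a homological epimorphism of dg algebras $B\ra C$.
\end{itemize}
\end{theorem}
\begin{proof}
Put $R=R_{\omega_\omega}$ and $J=J(\omega_\omega)$.

1) Let $U$ be the free system over $J$ with basis $\Omega=J$ and $j(b)=b$. Regard $M=M_U$ as an $R$-bimodule on which each $e_s$ acts as $1$ from the right. Let $B=R\ltimes M$ be the trivial extension, $A=k$ and $T=B\otimes_Rk$. As a left $R$-module, $T=k\oplus M$. All $R$-modules are flat, so for a vector space $V$ we have
\[
\RHom_{B^\op}(T,T\otimes_kV)=\RHom_R(k,V\oplus(M\otimes_kV))=V
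\]
by $(\dagger)$, L2) and Lemma \ref{vanishing}. This identification is the unit. A complex of vector spaces is both the coproduct and the product of its shifted cohomology spaces, and this remains true after tensoring with $T$. Hence the unit is invertible on all of $\cd k$.

On the other hand, writing $^*$ for the $k$-dual, the source of the counit at $k$ is
\[
T^*\otimes^\L_BT=T^*\otimes_Rk=k\oplus\colim_j(e_jM)^*.
\]
The functional with value $1$ on every basis element of $M$ is nonzero on each $e_jM$. So the second summand is nonzero, and the counit is not invertible.

2) Take $A=R$. We first check that $A$ has infinite injective dimension (compare \cite{Pi}). Let $S=\omega_n$, and let $U$ be as in Lemma \ref{nonvanishing}. By $(\dagger)$ and L1), $\Ext^{n+1}_{R_S}(k,M_U)\neq0$ and $\Ext^{n+2}_{R_S}(k,?)=0$. As an $R_S$-module, $A$ is free of rank $\aleph_\omega$, so it maps onto $M_U$. Therefore
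\[
\Ext^{n+1}_A(k\otimes_{R_S}A,A)=\Ext^{n+1}_{R_S}(k,A)\neq0
\]
for every $n$.

Let $A\ra E^\bullet$ be an injective resolution, and put $T=\prod_pE^p$ and $B=\End_A(T)$. Since $T$ is injective, $B\cong\RHom_A(T,T)$, and $\Hom_A(E^\bullet,T)$ is a projective resolution of the left $B$-module $T$. For $E\in\add(T)$ and a complex $N$ of $A$-modules, evaluation gives
\[
E\otimes_AN\cong\Hom_{B^\op}(\Hom_A(E,T),T\otimes_AN).
\]
Hence the unit at $N$ is the map from $N$ to the product totalization of $E^\bullet\otimes_AN$. All $A$-modules are flat, so the complex $p\mapsto H^q(E^p\otimes_AN)=E^p\otimes_AH^qN$ resolves $H^qN$. By Lemma \ref{double}, the unit is invertible. Thus $T\otimes^\L_A?$ is fully faithful and $T$ is homologically faithfully balanced.

The objects of $\thick_{\cd A}(T)$ have finite injective dimension, so $A$ is not among them. By Proposition \ref{criterion}, $\RHom_A(T,?)$ is not fully faithful. By \cite[Theorem 6.4]{NS}, $T$ is not compact over $B$.

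3) Put
\[
B=k\langle x,y_0,y_1,\dots\rangle/(xy_r:r\geq0),\qquad A=k[x,x^{-1}],\qquad T=B\otimes_{k[x]}A.
\]
The words $w$ in the $y_r$ form a basis of $B$ as a right $k[x]$-module, so $T=\bigoplus_wwA$. Left multiplication by $x$ kills $wA$ whenever $w$ is nonempty. For a complex $N$ of $A$-modules we thus have $T\otimes_AN=N\oplus N'$ over $k[x]$, with $xN'=0$. It follows that
\[
\RHom_{B^\op}(T,T\otimes_AN)=\RHom_{k[x]}(A,N\oplus N')=N.
\]
So $T\otimes^\L_A?$ is fully faithful, and by Theorem \ref{main} so is $\RHom_A(T,?)$.

Let $\cw$ be a full triangulated subcategory which contains $T$ and is closed under products and coproducts. It contains $T^\omega$ and $T\otimes_AA^\omega\in\Tria(T)$. Hence it contains the cokernel $X$ of the injection $T\otimes_AA^\omega\ra T^\omega$. We have $xX=0$, because $xT^\omega=A^\omega$. The sequence $(y_r)_r\in T^\omega$ has nonzero class in $X/\sum_ry_rX$: the words occurring in an element of $T\otimes_AA^\omega+\sum_ry_rT^\omega$ have only finitely many different first letters.

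Choose a nonzero $k$-linear idempotent $\pi$ of $X$ which vanishes on $\sum_ry_rX$. For $m\geq1$ make $X_m=X^m$ a $B$-module by letting the $y_r$ act diagonally and putting
\[
x(v_1,\dots,v_m)=(0,\pi v_1,\dots,\pi v_{m-1}).
\]
This module is an iterated extension of copies of $X$, so it lies in $\cw$. Since $x^mX_m=0$, we have $\RHom_{B^\op}(T,X_m)=0$.

Put $Y=\bigoplus_mX_m$. The group $\Ext^1_{B^\op}(T,Y)=\Ext^1_{k[x]}(A,Y)$ is the cokernel of the endomorphism $(t_r)_r\mapsto(t_r-xt_{r+1})_r$ of $Y^\omega$. Choose $z_r\in X_{r+1}$ with $x^rz_r\neq0$. If $z_r=t_r-xt_{r+1}$ for all $r\geq0$, then the component of $t_0$ in $X_{r+1}$ is $x^rz_r$ for all $r$. This is impossible in a direct sum. Hence $\Ext^1_{B^\op}(T,Y)\neq0$, and $T$ is not compact in $\cw$.

The last assertion follows because restriction along a homological epimorphism is fully faithful and preserves products and coproducts.
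\end{proof}

\begin{thebibliography}{99}
\bibitem{BH} S. Bazzoni and D. Herbera, \emph{One dimensional tilting modules are of finite type}, Algebr. Represent. Theory \textbf{11} (2008), 43--61.
\bibitem{BMT} S. Bazzoni, F. Mantese and A. Tonolo, \emph{Derived equivalence induced by infinitely generated $n$-tilting modules}, Proc. Amer. Math. Soc. \textbf{139} (2011), 4225--4234.
\bibitem{BIS} B. Briggs, S. B. Iyengar and G. Stevenson, \emph{Proxy-small objects present compactly generated categories}, arXiv:2411.07328.
\bibitem{CX} H. Chen and C. Xi, \emph{Good tilting modules and recollements of derived module categories}, Proc. London Math. Soc. \textbf{104} (2012), 959--996.
\bibitem{Ch} J. D. Christensen, \emph{Ideals in triangulated categories: phantoms, ghosts and skeleta}, Adv. Math. \textbf{136} (1998), 284--339.
\bibitem{EF} P. C. Eklof and L. Fuchs, \emph{Baer modules over valuation domains}, Ann. Mat. Pura Appl. \textbf{150} (1988), 363--373.
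\bibitem{Em} I. Emmanouil, \emph{Mittag-Leffler condition and the vanishing of $\lim^1$}, Topology \textbf{35} (1996), 267--271.
\bibitem{GL} W. Geigle and H. Lenzing, \emph{Perpendicular categories with applications to representations and sheaves}, J. Algebra \textbf{144} (1991), 273--343.
\bibitem{GT} R. G\"obel and J. Trlifaj, \emph{Approximations and endomorphism algebras of modules}, de Gruyter, 2006.
\bibitem{Go} R. Goblot, \emph{Sur les d\'eriv\'es de certaines limites projectives. Applications aux modules}, Bull. Sci. Math. \textbf{94} (1970), 251--255.
\bibitem{Ha} D. Happel, \emph{On the derived category of a finite-dimensional algebra}, Comment. Math. Helv. \textbf{62} (1987), 339--389.
\bibitem{Ho} W. Hodges, \emph{In singular cardinality, locally free algebras are free}, Algebra Universalis \textbf{12} (1981), 205--220.
\bibitem{Je} C. U. Jensen, \emph{Les foncteurs d\'eriv\'es de $\varprojlim$ et leurs applications en th\'eorie des modules}, Lecture Notes in Math. 254, Springer, 1972.
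\bibitem{JL} C. U. Jensen and H. Lenzing, \emph{Model theoretic algebra}, Gordon and Breach, 1989.
\bibitem{Ke} B. Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. \textbf{27} (1994), 63--102.
\bibitem{LM} C. Lambie-Hanson and R. Momblona Rodr\'iguez, \emph{Generalized Mittag-Leffler conditions and vanishing of higher derived limits}, arXiv:2612.24255.
\bibitem{Ma} S. Marde\v{s}i\'c, \emph{Strong shape and homology}, Springer, 2000.
\bibitem{Mi} B. Mitchell, \emph{The cohomological dimension of a directed set}, Canad. J. Math. \textbf{25} (1973), 233--238.
\bibitem{NS} P. Nicol\'as and M. Saor\'in, \emph{Generalized tilting theory}, Appl. Categ. Structures \textbf{26} (2018), 309--368; arXiv:1208.2803.
\bibitem{NS2} P. Nicol\'as and M. Saor\'in, \emph{Classical derived functors as fully faithful embeddings}, arXiv:1403.4726.
\bibitem{Pa} D. Pauksztello, \emph{Homological epimorphisms of differential graded algebras}, Comm. Algebra \textbf{37} (2009), 2337--2350.
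\bibitem{Pi} R. S. Pierce, \emph{The global dimension of Boolean rings}, J. Algebra \textbf{7} (1967), 91--99.
\bibitem{Ri} J. Rickard, \emph{Morita theory for derived categories}, J. London Math. Soc. \textbf{39} (1989), 436--456.
\bibitem{Sh} S. Shelah, \emph{A compactness theorem for singular cardinals, free algebras, Whitehead problem and transversals}, Israel J. Math. \textbf{21} (1975), 319--349.
\bibitem{ST} J. \v{S}\v{t}ov\'i\v{c}ek and J. Trlifaj, \emph{All tilting modules are of countable type}, Bull. London Math. Soc. \textbf{39} (2007), 121--132.
\bibitem{Ya} D. Yang, \emph{Recollements from generalized tilting}, Proc. Amer. Math. Soc. \textbf{140} (2012), 83--91.
\end{thebibliography}

\end{document}
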